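\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A numerical criterion for Schur roots]{A numerical criterion for Schur roots and the canonical decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

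\begin{abstract}
Let $\beta$ be a dimension vector of an acyclic quiver. We prove that every minimal positive real root $\gamma$ with $\la\beta,\gamma\ra>0$ and $\la\gamma,\beta\ra>0$ occurs in the canonical decomposition of $\beta$, with multiplicity the smaller of these two numbers. This gives a non-recursive criterion for Schur roots, real or imaginary, and a polynomial-time algorithm for the canonical decomposition.
\end{abstract}

\maketitle

\section{Introduction}

By Kac's theorem, the dimension vectors of the indecomposable representations of a quiver are the positive roots of a Kac--Moody algebra. They are easy to recognize by simple reflections. A root is a \emph{Schur root} if the general representation of that dimension is indecomposable, and the real Schur roots are the dimension vectors of the rigid indecomposable modules. This property depends on the orientation and is not preserved by the Weyl group. The following problem goes back to Kac \cite{K2}.

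\begin{prob}
Describe the Schur roots, and more generally the summands of the general representation of a given dimension vector, in terms of the root system and the Euler form $\la\cdot,\cdot\ra$.
\end{prob}

Kac conjectured that $\beta$ is Schur unless it is a sum of two nonzero dimension vectors $x,y$ with $\la x,y\ra\ge0$ and $\la y,x\ra\ge0$. Le Bruyn \cite{LB} found counterexamples.

K.-H.~Lee and K.~Lee \cite{LL} returned to the problem for real roots. They wanted an elementary test in place of the known recursive ones, and conjectured that the real Schur roots are the roots of non-self-crossing curves on a certain surface. They proved this for $2$-complete quivers of rank $3$. Felikson and Tumarkin \cite{FT} treated all $2$-complete quivers, and Nguyen \cite{Ng} all acyclic quivers; see also \cite{Ho}. In general, however, a root is represented by infinitely many curves, and the theorem does not say which one to inspect.

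In this paper we solve the problem for all acyclic quivers and all dimension vectors. Order vectors coordinatewise, and say that a positive real root $\gamma$ is \emph{linked} to $\beta$ if
\[ \la\beta,\gamma\ra>0\quad\text{and}\quad\la\gamma,\beta\ra>0. \]
We do not assume that $\gamma$ is Schur.

\begin{Thm}\label{main}
Let $\beta$ be a nonzero dimension vector of an acyclic quiver.
\begin{enumerate}
\item Every minimal root $\gamma$ linked to $\beta$ is a real Schur root. It occurs in the canonical decomposition of $\beta$ with multiplicity exactly $\min(\la\beta,\gamma\ra,\la\gamma,\beta\ra)$.
\item If no root is linked to $\beta$, then all summands of $\beta$ are imaginary, and they are given by the explicit rule of Theorem~\ref{game}(B).
\end{enumerate}
\end{Thm}

\begin{Cor}\label{schur}
A positive root $\beta$ is Schur if and only if no real root $\gamma<\beta$ is linked to it and, in case $\la\beta,\beta\ra=0$, its coordinates are coprime.
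\end{Cor}

Thus, apart from multiples of isotropic roots, Kac's criterion is correct for roots once $x$ is required to be a real root. Only the roots met along one sequence of height-reducing reflections need to be tested. For a real root this is a single pass along one admissible curve of \cite{LL}, and the same pass produces the perpendicular category (Corollary~\ref{curve} and Theorem~\ref{perp}). The number of reflections can be exponential in the size of the input, but they can be grouped.

\begin{Thm}\label{poly}
The canonical decomposition can be computed in time polynomial in the number of vertices and in the number of binary digits of the dimension vector and of the arrow multiplicities. In particular, Schur roots can be recognized in polynomial time.
\end{Thm}

The closest earlier results are those of Schofield \cite{Sc} and Derksen--Weyman \cite{DW}. Schofield's criterion is a recursion over all smaller dimension vectors. Derksen and Weyman compute the canonical decomposition by mutating exceptional sequences; we know of no bound as in Theorem~\ref{poly} for their algorithm. For three vertices they also describe the Schur roots by inequalities of the above kind, indexed by real Schur roots. Other characterizations of real Schur roots use braid group orbits \cite{CB1}, non-crossing partitions \cite{HK} or $c$-vectors \cite{ST}. Positivity of both Euler forms also appears in work on universal extensions \cite{Ri,Wi}.

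Our proof uses the reflection functors for preprojective algebras \cite{BK}, composed with varying signs as in the construction of shard modules \cite{DST}. The new point is that if the two Euler forms dictate the signs, then the resulting module is a representation of the original quiver. We do not address the other problem of \cite{LL}, that of computing dimensions of extension groups as intersection numbers.

\section{A Numerical Criterion}

\subsection{The statement of the criterion}
Let $Q$ be an acyclic quiver with vertex set $I$, where $|I|=n$, and arrows $h\colon h'\to h''$. Let $m_{ij}$ be the number of arrows joining $i$ and $j$. Representations are finite-dimensional over an algebraically closed field. On $\mathbb Z^I$, with basis $(\alpha_i)$, put
\[ \la x,y\ra=\sum_i x_iy_i-\sum_h x_{h'}y_{h''},\qquad (x,y)=\la x,y\ra+\la y,x\ra,\qquad q(x)=\la x,x\ra, \]
and $\hgt x=\sum x_i$. We write $x<y$ if $y-x$ is nonnegative and nonzero. A real root $\gamma$ defines the reflection $s_\gamma x=x-(x,\gamma)\gamma$, and $s_i=s_{\alpha_i}$. For a sequence of vertices $i_1,\dots,i_\ell$ we always write
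\[ w_t=s_{i_1}\cdots s_{i_t},\qquad \gamma_t=w_{t-1}\alpha_{i_t}. \]

Fix a nonzero dimension vector $\beta$ and put $a=\la\beta,\cdot\ra$, $b=\la\cdot,\beta\ra$. We play two copies of the numbers game \cite{Mo} at once. Initially vertex $i$ carries the pair $(a(\alpha_i),b(\alpha_i))$. A \emph{move} at $i$ adds $m_{ij}$ times the pair at $i$ to the pair at each $j\ne i$, and then negates the pair at $i$. After moves at $i_1,\dots,i_t$, vertex $i$ carries $(a(w_t\alpha_i),b(w_t\alpha_i))$. The sum of these two numbers is $(w_t^{-1}\beta,\alpha_i)$.

\begin{Def}
A pair of numbers is \emph{doubly positive} if both entries are positive, and \emph{mixed} if exactly one is. The same words apply to a vertex carrying the pair, and to a root $\gamma$ through the pair $(a(\gamma),b(\gamma))$. A \emph{play} from $\beta$ is a sequence of moves, each made at a mixed vertex whose pair has positive sum.
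\end{Def}

\begin{Thm}\label{game}
Every play from $\beta$ has fewer than $\hgt\beta$ moves. Consider a play with $\ell$ moves, and put $w=w_\ell$, $v=w^{-1}\beta$. Then $v>0$, and the following hold.
\begin{enumerate}
\item[(A)] Suppose that a vertex $j$ is doubly positive. Then $w\alpha_j$ is a real Schur root, and $\beta$ is Schur if and only if $\beta=w\alpha_j$.
\item[(B)] Suppose that no vertex has positive sum. Then no root is linked to $\beta$. Let $z$ run over the restrictions of $v$ to the connected components of its support. The canonical decomposition of $\beta$ consists of one copy of $wz$ for each $z$ with $q(z)\ne0$, and of $d$ copies of $wz/d$ for each $z$ with $q(z)=0$, where $d$ is the greatest common divisor of the coordinates of $z$.
\end{enumerate}
\end{Thm}

A play that cannot be continued is clearly in case (A) or (B).

\subsection{Real roots and curves}
A \emph{descent} of a positive real root $\beta$ is a sequence $i_1,\dots,i_\ell$ such that the roots $w_t^{-1}\beta$ are positive, decrease strictly, and end at a simple root $\alpha_j$. Descents always exist. Let $M_\beta$ be the unique indecomposable representation of dimension $\beta$.

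\begin{Cor}\label{curve}
For any descent of $\beta$, the module $M_\beta$ is rigid if and only if $\la\beta,\gamma_t\ra\la\gamma_t,\beta\ra\le0$ for all $t$.
\end{Cor}

A descent determines an admissible curve in the sense of \cite{LL}, which crosses the edges $T_i$ of their surface in the order $i_1\cdots i_\ell\,j\,i_\ell\cdots i_1$. Parametrize each open edge by $\mathbb R$, and thicken the curve so that its $t$-th crossing occupies the interval $J_t=(-b(\gamma_t),a(\gamma_t))$. The matching crossing on the way back has root $-s_\beta\gamma_t$. Since $a(\beta)=b(\beta)=1$, we have
\begin{equation}\label{swap}
a(-s_\beta x)=b(x),\qquad b(-s_\beta x)=a(x),
\end{equation}
so that crossing occupies $-J_t$. The corollary says that $M_\beta$ has self-extensions exactly when the thickened curve overlaps itself at two matching crossings.

Let $\Inv(w)$ be the set of positive real roots $\rho$ with $w^{-1}\rho<0$, and let $M^\perp$ be the category of all $N$ with $\Hom(M,N)=\Ext^1(M,N)=0$.

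\begin{Thm}\label{perp}
Let $\beta$ be a real Schur root. Every $\rho\in\Inv(s_\beta)$ with $\la\beta,\rho\ra=0$ is the dimension vector of an indecomposable projective object of $M_\beta^\perp$. If $\beta$ is sincere, all $n-1$ of these objects arise in this way.
\end{Thm}

For sincere $\beta$, these roots in order of height, followed by $\beta$, therefore form a complete exceptional sequence.

\subsection{Examples}
\begin{Exa}
Let $Q$ have double arrows $1\rightrightarrows2$, $2\rightrightarrows3$, $1\rightrightarrows3$, as in \cite{LL}.

(1) For the real root $\beta=(1,6,2)$, vertex $2$ carries $(4,2)$. So $\beta$ is not Schur, and $\alpha_2$ occurs in it twice. For the remainder $(1,4,2)$, one move at $2$ leads to case (B). Hence the canonical decomposition is $2\alpha_2+(1,4,2)$.

(2) The root $\beta=(10,119,60)$ has the descent $2,3,2,1,2,3$, along which the pairs are
\[ (99,-1),\ (0,58),\ (-99,117),\ (10,0),\ (119,-117),\ (60,-58). \]
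So $\beta$ is Schur. The two zeros give the projective objects of $M_\beta^\perp$, with dimension vectors $\gamma_2=(0,2,1)$ and $-s_\beta\gamma_4=(99,1178,594)$.
\end{Exa}

\begin{Exa}
Let $Q$ be Euclidean with null root $\delta$, and let $\beta$ be real. A linked root $\gamma$ has $(\beta,\gamma)\ge2$, so $\gamma=\beta-k\delta$, and its pair is $(1-k\la\beta,\delta\ra,\,1+k\la\beta,\delta\ra)$. We recover the classical fact that $\beta$ fails to be Schur exactly when $\la\beta,\delta\ra=0$ and $\beta>\delta$.
\end{Exa}

\begin{Exa}
Minimality is needed in Theorem~\ref{main}. For $1\to2\to3$, the root $(0,1,1)$ is linked to $(1,1,2)$, whose summands are $(1,1,1)$ and $(0,0,1)$.
\end{Exa}

\section{Preliminaries}

\subsection{Roots}
We use standard facts from \cite{K3}. Every root has connected support, and the Weyl group permutes the positive imaginary roots. Any two positive imaginary roots satisfy $(x,y)\le0$. If $\gamma_1,\dots,\gamma_t$ are positive, then $\Inv(w_t)=\{\gamma_1,\dots,\gamma_t\}$.

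\begin{Lem}\label{reduced}
If some vector $x$ has $(x,\gamma_t)>0$ for all $t$, then all $\gamma_t$ are positive.
\end{Lem}

\begin{proof}
If $\gamma_t$ were the first negative one, then $-\gamma_t\in\Inv(w_{t-1})$. So $-\gamma_t=\gamma_r$ for some $r<t$, contradicting the hypothesis.
\end{proof}

This applies to plays and to descents.

\begin{Lem}\label{descent}
Fix a descent of a positive real root $\gamma$.
\begin{enumerate}
\item We have $\gamma_t<\gamma$ for all $t$.
\item Every root in $\Inv(s_\gamma)$ is $\gamma$, some $\gamma_t$, or some $-s_\gamma\gamma_t$.
\item Let $a,b$ be any two linear forms. If $\gamma$ is minimal among the positive real roots on which both are positive, then every $\gamma_t$ is mixed.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $k_t=(\gamma,\gamma_t)>0$ and $\sigma=\gamma-k_t\gamma_t$. Then $\sigma$ is a real root, and $w_{t-1}^{-1}\sigma=w_t^{-1}\gamma>0$. We prove (1) and (3) by induction on $t$. Once $\gamma_t<\gamma$ is known, minimality shows that $\gamma_t$ is not doubly positive. So for (3) it suffices to show that $a$ or $b$ is positive on $\gamma_t$.

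If $\sigma>0$, then $\gamma_t$ and $\sigma$ are both smaller than $\gamma$. If $a(\gamma_t)\le0$ and $b(\gamma_t)\le0$, then $\sigma$ is doubly positive, contradicting minimality.

If $\sigma<0$, then $-\sigma\in\Inv(w_{t-1})$, so $k_t\gamma_t=\gamma+\gamma_r$ with $r<t$. Pairing with $\gamma$ gives $k_t^2=2+k_r$, so $k_t\ge2$. Both claims for $\gamma_t$ now follow from those for $\gamma_r$.

For (2), write $s_\gamma=s_{i_1}\cdots s_{i_\ell}s_js_{i_\ell}\cdots s_{i_1}$. The roots attached to the letters of this word are the $\gamma_t$, then $\gamma$, then the $-s_\gamma\gamma_t$. Any $\rho\in\Inv(s_\gamma)$ is one of them up to sign. The sign is $+$, since $\rho$ and all these roots pair positively with $\gamma$.
\end{proof}

\subsection{General representations}
Recall that $\la\dv M,\dv N\ra=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. Let $\ext(x,y)$ be the minimum of $\dim\Ext^1(M,N)$ over representations of dimensions $x$ and $y$. A \emph{brick} is a module with only scalar endomorphisms. We use the following results.

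\begin{itemize}
\item[(G1)] \cite{K2} A general representation of dimension $\beta$ is a direct sum of bricks $M_i$ with $\Ext^1(M_i,M_j)=0$ for $i\ne j$. Their dimension vectors $\beta_i$ form the \emph{canonical decomposition}; we call them the summands of $\beta$. It is the unique decomposition of $\beta$ into Schur roots with $\ext(\beta_i,\beta_j)=0$ for $i\neq j$.
\item[(G2)] \cite{Sc,CB2} The number $\ext(x,y)$ is the maximum of $-\la x',y\ra$ over the vectors $x'$ such that every representation of dimension $x$ has a subrepresentation of dimension $x'$. Dually, it is the maximum of $-\la x,y'\ra$ over the quotient dimensions $y'$ common to all representations of dimension $y$.
\item[(G3)] \cite{Sc} A Schur root with $q=0$ has coprime coordinates.
\item[(G4)] \cite[Lemma 4.1]{HR} If $M,N$ are indecomposable and $\Ext^1(N,M)=0$, then every nonzero map $M\to N$ is injective or surjective.
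\end{itemize}

If $\beta_i$ is real, then $M_i$ is rigid, so it has no extensions with $\bigoplus_jM_j$ in either direction. Hence
\begin{equation}\label{summand}
\text{every real summand of $\beta$ is linked to $\beta$.}
\end{equation}

\section{Schur roots of acyclic quivers}

\subsection{Positive representations}
We evaluate linear forms on modules through their dimension vectors.

\begin{Def}
A representation $Y$ is \emph{$\beta$-positive} if $b(U)>0$ for every nonzero subrepresentation $U$ and $a(V)>0$ for every nonzero quotient $V$. Let $\cP(\beta)$ be the set of dimension vectors of the indecomposable $\beta$-positive representations.
\end{Def}

The class of $\beta$-positive representations is closed under direct sums and direct summands.

\begin{Thm}\label{key}
Let $\beta$ be a nonzero dimension vector.
\begin{enumerate}
\item Every $\beta$-positive representation is rigid.
\item Let $i_1,\dots,i_\ell,j$ be vertices such that $\gamma_1,\dots,\gamma_\ell$ are mixed and $w_\ell\alpha_j$ is doubly positive. Then $w_\ell\alpha_j\in\cP(\beta)$.
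\item In the situation of (2), suppose that $i_1,\dots,i_\ell$ is a descent of $\beta=w_\ell\alpha_j$. Let $g$ be a linear form that vanishes on $\beta$ and is nonnegative on all subrepresentations of $M_\beta$. Then $g(\gamma_t)\ge0$ if $b(\gamma_t)>0$, and $g(\gamma_t)\le0$ if $a(\gamma_t)>0$.
\end{enumerate}
\end{Thm}

The proof is given in Section~\ref{sec-proof}. We first deduce the results stated above.

\begin{Lem}\label{compatible}
The set $\cP(\beta)$ consists of at most $n$ real Schur roots, all linked to $\beta$, whose modules have no extensions with one another. For $\gamma\in\cP(\beta)$ we have $\ext(\beta,\gamma)=\ext(\gamma,\beta)=0$. If moreover $\beta$ is Schur, then $\gamma=\beta$.
\end{Lem}

\begin{proof}
Apply Theorem~\ref{key}(1) to direct sums, and recall that a rigid module has at most $n$ non-isomorphic indecomposable summands. The vanishing of $\ext$ follows from (G2).

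Suppose that $\beta$ is Schur, and let $M$ be general of dimension $\beta$. There are nonzero maps $M\to M_\gamma$ and $M_\gamma\to M$, each injective or surjective by (G4). If the two modules had different total dimensions, the larger one would have a nonzero endomorphism factoring through the smaller. This is impossible for a brick, so both maps are isomorphisms.
\end{proof}

For a real Schur root $\gamma$, let $Z(\gamma)$ be the set of real roots $\rho$ with
\[ 0<\rho<\gamma,\qquad (\rho,\gamma)>0,\qquad \la\gamma,\rho\ra\la\rho,\gamma\ra=0 . \]
Clearly $Z(\gamma)\subset\Inv(s_\gamma)$.

\begin{Lem}\label{mult}
Let $\gamma\in\cP(\beta)$, and suppose that no root in $Z(\gamma)$ is linked to $\beta$. Then $\gamma$ is a summand of $\beta$ of multiplicity $\min(a(\gamma),b(\gamma))$.
\end{Lem}

\begin{proof}
Put $Y=M_\gamma$, and let $M=\bigoplus M_i$ be general of dimension $\beta$. By Lemma~\ref{compatible}, $M$ and $Y$ have no extensions in either direction. Thus $a(\gamma)=\dim\Hom(M,Y)$ and $b(\gamma)=\dim\Hom(Y,M)$.

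Let $M_i\not\cong Y$. We claim that every nonzero map $M_i\to Y$ is surjective. Otherwise it is injective by (G4), and $\beta_i<\gamma$. Then $\Hom(Y,M_i)=0$ because $Y$ is a brick, so $\la\gamma,\beta_i\ra=0<\la\beta_i,\gamma\ra$. It follows that $s_\gamma\beta_i<0$, so $\beta_i$ is real and lies in $Z(\gamma)$. This contradicts \eqref{summand}. Dually, every nonzero map $Y\to M_i$ is injective.

Suppose that there are nonzero maps $M_i\to Y\to M_j$ with $M_i,M_j\not\cong Y$. Their composite is nonzero and is neither injective nor surjective. This contradicts (G4) if $i\ne j$, and the fact that $M_i$ is a brick if $i=j$. Hence, writing $M=Y^m\oplus M'$ with $m$ maximal, one of $\Hom(M',Y)$ and $\Hom(Y,M')$ is zero. So $m=\min(a(\gamma),b(\gamma))$.
\end{proof}

\subsection{The canonical decomposition}
\begin{proof}[Proof of Theorem~\ref{game}]
By \eqref{summand}, no real summand of $\beta$ is among the mixed roots $\gamma_t$. So $w_t^{-1}$ keeps every summand positive, and $w_t^{-1}\beta>0$. Each move lowers the height of this vector, which gives the bound on $\ell$. Part (A) follows from Theorem~\ref{key}(2) and Lemma~\ref{compatible}.

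In case (B) we have $(v,\alpha_i)\le0$ for all $i$. A linked root $\rho$ would satisfy $w^{-1}\rho>0$ and $(v,w^{-1}\rho)=(\beta,\rho)>0$, which is impossible. So all summands $\beta_i$ are imaginary. For $i\ne j$, (G1) gives $\la\beta_i,\beta_j\ra\ge0$, and hence $(\beta_i,\beta_j)=0$.

Each $w^{-1}\beta_i$ is a positive root, so it is supported in one component of the support of $v$. Let $z$ be the restriction of $v$ to that component, and put $u=w^{-1}\beta_i$. Then $(u,z-u)=0$. With $x_k=u_k/z_k\in[0,1]$, we have the identity used by Kac for the fundamental region:
\[ (u,z-u)=\sum_k x_k(1-x_k)z_k\,(z,\alpha_k)-\sum_h z_{h'}z_{h''}(x_{h'}-x_{h''})^2 , \]
where the sums run over the support of $z$. Every term is nonpositive, so every term vanishes. Thus $x$ is constant, and either $u=z$ or $q(z)=0$. If $q(z)=0$, then $u=z/d$ by (G3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
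Let $\gamma$ be a minimal linked root. By Lemma~\ref{descent}(3) and Theorem~\ref{key}(2), we have $\gamma\in\cP(\beta)$. Lemma~\ref{mult} now gives (1). If no root is linked to $\beta$, then case (A) cannot occur, so every maximal play ends in case (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{schur}]
Necessity follows from Theorem~\ref{main}(1) and (G3). Conversely, by \eqref{summand} the only possible real summand of $\beta$ is $\beta$ itself. If there is none, we are in case (B). There $v$ is a root, so its support is connected and $\beta$ has a single summand.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curve}]
Each pair $(a(\gamma_t),b(\gamma_t))$ has positive sum. If all the products are nonpositive, the descent is a play ending in case (A) with $w\alpha_j=\beta$. Otherwise some $\gamma_t$ is linked to $\beta$, and $\gamma_t<\beta$ by Lemma~\ref{descent}(1).
\end{proof}

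\subsection{The perpendicular category}
\begin{proof}[Proof of Theorem~\ref{perp}]
Put $Y=M_\beta$. The category $Y^\perp$ is equivalent to the representations of an acyclic quiver with $n-1$ vertices \cite{GL}. The dimension vectors of its indecomposable projective objects $B_1,\dots,B_{n-1}$ form a basis of the hyperplane $a=0$.

For $N\in Y^\perp$, the form $g=\la\cdot,\dv N\ra$ vanishes on $\beta$. It is nonnegative on every $U\subset Y$, because $\Ext^1(Y,N)$ surjects onto $\Ext^1(U,N)$. Fix a descent of $\beta$; its roots are mixed by Corollary~\ref{curve}. By Lemma~\ref{descent}(2) and \eqref{swap}, either $\rho=\gamma_t$ with $b(\gamma_t)>0$, or $\rho=-s_\beta\gamma_t$ with $a(\gamma_t)>0$. In both cases Theorem~\ref{key}(3) gives $g(\rho)\ge0$.

Letting $N$ run over the simple objects of $Y^\perp$, we find that $\rho=\dv B$ for some $B=\bigoplus B_i^{c_i}$ with integers $c_i\ge0$. Since $\dim\End B=q(\rho)=1$, the object $B$ is indecomposable.

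Now let $\beta$ be sincere. A sincere rigid module is faithful \cite{Ke}, so the path algebra $R$ embeds in a power of $Y$. If $Y$ is projective, the $B_i$ are summands of $R$. Otherwise they are the summands of the middle term of the universal extension $0\to R\to B\to Y^e\to0$ \cite{GL}. The embedding of $R$ extends to a map on $B$, as $\Ext^1(Y,Y)=0$. So in either case $B_i$ embeds in a power of $Y$.

It follows that $\Ext^1(B_i,Y)=0$ and that $B_i$ embeds in $Y^k$, where $k=\dim\Hom(B_i,Y)=(\dv B_i,\beta)$. Hence $s_\beta(\dv B_i)<0$.
\end{proof}

\section{Polynomial time}

We now prove Theorem~\ref{poly}. Let $L$ be the size of the input. A full subgraph of $Q$ is \emph{wild} if it is connected and neither Dynkin nor Euclidean. We write $\Phi_D^+$ for the set of positive real roots supported on $D$.

\subsection{The size of the numbers}
Consider a play from $\beta$. Since $(\beta,\gamma_t)>0$, some summand $\beta_i$ has $k=(\beta_i,\gamma_t)>0$. The root $\sigma=\beta_i-k\gamma_t$ satisfies $w_{t-1}^{-1}\sigma=w_t^{-1}\beta_i>0$. So either $\sigma>0$, or $-\sigma=\gamma_r$ with $r<t$. By induction, $\hgt\gamma_t\le t\hgt\beta\le(\hgt\beta)^2$. As
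\[ w_tx=x-\sum_{r\le t}(x,\alpha_{i_r})\gamma_r , \]
the matrices $w_t$, and all numbers in the game, have $O(L)$ digits.

\subsection{Playing on a Dynkin or Euclidean subgraph}
\begin{Lem}\label{tame}
Let $w$ be the result of a play, put $v=w^{-1}\beta$, and let $D$ be a Dynkin or Euclidean full subgraph. In polynomial time we can either find a root in $\cP(\beta)\cap w\Phi_D^+$, or compute the result of continuing the play on $D$ until no vertex of $D$ has positive sum.
\end{Lem}

\begin{proof}
If $D$ is Dynkin, then $\Phi_D^+$ has $O(n^2)$ elements. If $D$ is Euclidean, it consists of $O(n^2)$ progressions $\rho_0+k\delta$. Here $\rho_0$ is a root of the Dynkin graph $D^\circ$ obtained by deleting an extending vertex. By solving linear inequalities in $k$, we decide whether some $\rho\in\Phi_D^+$ has $w\rho$ doubly positive, and find such a $\rho$ of least height.

Suppose that $\rho$ exists. It is then minimal for the forms $a\circ w$ and $b\circ w$. Append a descent of $\rho$ to the play. By Lemma~\ref{descent}(3) and Theorem~\ref{key}(2), $w\rho\in\cP(\beta)$.

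Otherwise no vertex of $D$ becomes doubly positive, so the continuation is a play and terminates. It multiplies $w$ by the shortest element $u$ of the Weyl group $W_D$ such that $v^*=u^{-1}v$ has $(v^*,\alpha_i)\le0$ on $D$. If $D$ is Dynkin, this takes $O(n^2)$ moves.

Let $D$ be Euclidean, and put $\kappa=-(v,\delta)=-(v^*,\delta)\ge0$. If $\kappa=0$, then $W_D$ fixes $v^*$ and $u=1$. So let $\kappa>0$. For $\lambda$ in the root lattice of $D^\circ$, the group $W_D$ contains the translation
\[ t_\lambda x=x+(x,\delta)\lambda-\bigl((x,\lambda)+q(\lambda)(x,\delta)\bigr)\delta \]
\cite[\S6.5]{K3}. We have $(t_\lambda v,\alpha_i)=(v,\alpha_i)-\kappa(\lambda,\alpha_i)$ for $i\in D^\circ$. Solve for the rational $\lambda$ that makes all these numbers zero, and round its coordinates. Then $|(t_\lambda v,\alpha_i)|\le3\kappa$ on $D^\circ$.

Consequently $t_\lambda v$ pairs positively with only $O(n^3)$ roots of $\Phi_D^+$, and that many simple reflections bring it to $v^*$. This gives an element $u'$ with $u'v^*=v$. The stabilizer of $v^*$ in $W_D$ is a finite standard parabolic subgroup. We obtain $u$ by shortening $u'$ modulo this subgroup, in $O(n^2)$ steps.
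\end{proof}

\subsection{Playing on the whole quiver}
\begin{Lem}\label{fast}
In polynomial time we can either find a root in $\cP(\beta)$, or compute the result $w$ of a play ending in case (B).
\end{Lem}

\begin{proof}
We play in \emph{phases}. During a phase we keep the set $J$ of vertices moved in that phase. Its components are Dynkin or Euclidean, and no vertex of $J$ has positive sum. If no vertex of $Q$ has positive sum, we are in case (B). Otherwise choose a vertex $j$ with positive sum. If it is doubly positive, return $w\alpha_j$. If not, let $D$ be the component of $j$ in $J\cup\{j\}$.
\begin{itemize}
\item If $D$ is not wild, apply Lemma~\ref{tame} to $D$, regarding $j$ as the first move. Unless this returns a root, add $j$ to $J$.
\item If $D$ is wild, move at $j$ and start a new phase with $J=\emptyset$.
\end{itemize}
A phase has at most $n$ steps, so it remains to bound the number of phases.

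In a completed phase, every vertex of some minimal wild subgraph $H$ is moved. Such graphs are hyperbolic and have at most ten vertices \cite{Ca}, so there are at most $n^{10}$ possibilities for $H$. Either $H$ has two vertices and at least three edges, or it belongs to a finite list. Hence, by \cite[Theorem 4.3]{K3}, there is a positive integer vector $y$ supported on $H$ with $(y,\alpha_i)<0$ for $i\in H$, whose entries are bounded by an absolute constant $C$. For two vertices take $y=(1,1)$.

A move at $i$ subtracts $(v,\alpha_i)\alpha_i$ from $v$. As $(y,\alpha_i)\le0$ for all $i\in I$, the integer $(v,y)$ never decreases. Consider a phase in which all of $H$ is moved. Let $\mu$ and $\mu'$ be the values of $(v,y)$ at its start and end, and let $u_i$ be the total amount subtracted at $i$. Then
\[ \Delta:=\mu'-\mu\ge\sum_{i\in H}u_i\ge1 . \]
Moves at other vertices can only increase $(v,\alpha_i)$. Looking at the first and the last move at $i\in H$, we get $(v,\alpha_i)\le u_i$ at the start of the phase and $(v,\alpha_i)\ge-u_i$ at its end. Therefore $\mu\le C\Delta$ and $-\mu'\le C\Delta$.

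So $\mu'\ge(1+1/C)\mu$ if $\mu>0$, and $|\mu|\ge(1+1/C)|\mu'|$ if $\mu'<0$. At most two such phases have $\mu\le0\le\mu'$. Since $0<v\le\beta$, the number $(v,y)$ has $O(L)$ digits. Hence each $H$ accounts for $O(L)$ phases.
\end{proof}

\subsection{Finding a summand}
\begin{Lem}\label{step}
Let $\gamma\in\cP(\beta)$. In polynomial time we can decide whether some root of $Z(\gamma)$ is linked to $\beta$, and find such a root $\rho$ of least height. This root lies in $\cP(\beta)$.
\end{Lem}

\begin{proof}
Run the procedure of Lemma~\ref{fast} from $\gamma$. Since $\gamma$ is linked to itself, the procedure returns a root, which is $\gamma$ by Lemma~\ref{compatible}. At that moment $w^{-1}\gamma$ is simple or is supported on the current subgraph $D$. So the play extends to a descent of $\gamma$, and each of its roots $\gamma_t$ is either one of the roots moved singly or lies in one of the sets $w\Phi_D^+$ that were examined.

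By Lemma~\ref{descent}(2), $Z(\gamma)$ is thus contained in a known union of polynomially many arithmetic progressions of real roots and single real roots. On a progression, membership in $Z(\gamma)$ and being linked to $\beta$ are expressed by linear equations and inequalities in one integer variable. This proves the first assertion.

For the second, by duality we may assume $\la\gamma,\rho\ra=0$. Put $Y=M_\gamma$. By Theorem~\ref{perp}, $\rho=\dv B$ with $B\in Y^\perp$ indecomposable. Since $\la\rho,\gamma\ra>0$ and $\rho<\gamma$, (G4) gives an embedding $B\subset Y$.

Among the subrepresentations of $B$ on which $a$ is maximal, choose a minimal one, $T$. Then $T\ne0$ because $a(B)>0$, and $a$ is positive on every nonzero quotient of $T$. Since $T\subset Y$, it follows that $T$ is $\beta$-positive. An indecomposable summand $T'$ of $T$ has a dimension vector $\rho'\in\cP(\beta)$ with $\rho'\le\rho$. It has no extensions with $Y$, and $\Hom(Y,T')=0\ne\Hom(T',Y)$. So $\rho'\in Z(\gamma)$, and $\rho'=\rho$ by the choice of $\rho$.
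\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Apply Lemma~\ref{fast}. In case (B), Theorem~\ref{game} gives the answer. Otherwise we have a root $\gamma\in\cP(\beta)$. Replace it by the smaller root of Lemma~\ref{step} for as long as possible. This happens fewer than $n$ times, since $|\cP(\beta)|\le n$. Lemma~\ref{mult} then gives a real summand and its multiplicity. Subtract all its copies from $\beta$ and, if the result is nonzero, start again. By (G1) the other summands are unchanged, and there are at most $n$ distinct real summands.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{sec-proof}

A \emph{$\Pi$-module}, that is, a module over the preprojective algebra, consists of spaces $X_i$ and maps $x_h\colon X_{h'}\to X_{h''}$ and $x_h^*\colon X_{h''}\to X_{h'}$ such that
\begin{equation}\label{pre}
\sum_{h''=i}x_hx_h^*-\sum_{h'=i}x_h^*x_h=0\qquad(i\in I).
\end{equation}
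For a fixed vertex $i$, put $\widetilde X=\bigoplus_{h'=i}X_{h''}\oplus\bigoplus_{h''=i}X_{h'}$, and define
\[ \out=(x_h,\,x_h^*)\colon X_i\to\widetilde X,\qquad \inn=(-x_h^*,\,x_h)\colon\widetilde X\to X_i . \]
Then \eqref{pre} reads $\inn\circ\out=0$.

Given any two linear forms $a,b$, call $X$ \emph{$(a,b)$-positive} if $b$ is positive on its nonzero submodules and $a$ on its nonzero quotients. Transposing all maps and exchanging $x_h$ with $x_h^*$ gives a dual $\Pi$-module $X^\vee$ of the same dimension vector. It is $(b,a)$-positive if and only if $X$ is $(a,b)$-positive.

\subsection{The reversed arrows vanish}
\begin{Lem}\label{pure}
Let $a=\la\beta,\cdot\ra$ and $b=\la\cdot,\beta\ra$ with $\beta\ge0$. In an $(a,b)$-positive $\Pi$-module $X$, all the maps $x_h^*$ are zero.
\end{Lem}

\begin{proof}
Let $K$ be the largest submodule killed by all $x_h^*$, and put $V=X/K$. Let $U$ be the smallest submodule containing the images of all $x_h^*$. At each vertex $i$, the maps $\out$ and $\inn$ induce a complex
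\[ V_i\longrightarrow\bigoplus_{h'=i}V_{h''}\oplus\bigoplus_{h''=i}U_{h'}\longrightarrow U_i . \]
The first map is injective. Indeed, a vector that is killed by all $x_h^*$ and is sent into $K$ by all $x_h$ lies in $K$. The second map is surjective, because $U_i$ is spanned by the images of the $x_h^*$ with $h'=i$ and the spaces $x_h(U_{h'})$ with $h''=i$.

Comparing dimensions gives
\[ \la\alpha_i,\dv V\ra+\la\dv U,\alpha_i\ra\le0 . \]
Multiply by the $i$-th coordinate of $\beta$ and sum over $i$. We obtain $a(V)+b(U)\le0$. If some $x_h^*$ were nonzero, then $U$ and $V$ would both be nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}(1)]
Let $Y$ be a $\beta$-positive representation with maps $x_h$. The space $\Ext^1(Y,Y)$ is the cokernel of
\[ \bigoplus_i\End(Y_i)\to\bigoplus_h\Hom(Y_{h'},Y_{h''}),\qquad (f_i)\mapsto(f_{h''}x_h-x_hf_{h'}). \]
Under the trace pairing, its dual is the space of solutions $(x_h^*)$ of \eqref{pre}. Each solution makes $Y$ an $(a,b)$-positive $\Pi$-module, since submodules are in particular subrepresentations. By Lemma~\ref{pure} the only solution is zero.
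\end{proof}

\subsection{Reflections}
Suppose that $\out$ is injective at $i$. Following \cite{BK}, define $\Sigma_iX=X'$ by replacing $X_i$ with $X_i'=\widetilde X/\out(X_i)$. Here $\inn'$ is the projection and $\out'$ is induced by $\out\circ\inn$. Then
\[ \inn'\circ\out'=0,\qquad \out'\circ\inn'=\out\circ\inn . \]
The second equality shows that \eqref{pre} still holds at the other vertices. So $X'$ is a $\Pi$-module, and $\dv X'=s_i\dv X$. Let $S_i$ be the simple module at $i$.

\begin{Lem}\label{refl}
In this situation the following hold.
\begin{enumerate}
\item For each submodule $U'\subset X'$ there are a submodule $U\subset X$ and $r\ge0$ with $\dv U'=s_i\dv U+r\alpha_i$.
\item For each submodule $U\subset X$ there are a submodule $U'\subset X'$ and $r\ge0$ with $s_i\dv U=\dv U'+r\alpha_i$.
\item If $(\dv X',\alpha_i)>0$, then $S_i$ is a submodule of $X'$.
\end{enumerate}
\end{Lem}

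\begin{proof}
In (1) and (2), let $U$ and $U'$ agree away from $i$, and let $\widetilde U\subset\widetilde X$ be the corresponding subspace. It is stable under $\out\circ\inn=\out'\circ\inn'$.

For (1), take $U_i=\out^{-1}(\widetilde U)$. This defines a submodule. Moreover $U'_i$ contains $\inn'(\widetilde U)$, which has dimension $\dim\widetilde U-\dim U_i$.

For (2), take $U_i'=\inn'(\widetilde U)$. This defines a submodule. Since $\out(U_i)\subset\widetilde U\cap\ker\inn'$, we have $\dim U_i'\le\dim\widetilde U-\dim U_i$.

In (3), $\out'$ maps $X_i'$ into $\ker\inn'$, whose dimension is $\dim\widetilde X-\dim X_i'<\dim X_i'$. So $\out'$ has a nonzero kernel.
\end{proof}

\subsection{Construction of the module}
\begin{proof}[Proof of Theorem~\ref{key}(2)]
Put $a_t=a\circ w_t$ and $b_t=b\circ w_t$. By downward induction we construct an $(a_t,b_t)$-positive $\Pi$-module $Y_t$ of dimension $w_t^{-1}w_\ell\alpha_j$. We start with $Y_\ell=S_j$. Suppose that $Y_t$ is given, and put $i=i_t$.

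\emph{Case 1: $b(\gamma_t)>0\ge a(\gamma_t)$.} Since $b_t(\alpha_i)=-b(\gamma_t)<0$, the module $Y_t$ has no submodule $S_i$. So $\out$ is injective, and we put $Y_{t-1}=\Sigma_iY_t$. Let $U'\subset Y_{t-1}$, and choose $U$ and $r$ as in Lemma~\ref{refl}(1). Then
\[ b_{t-1}(U')=b_t(U)+r\,b(\gamma_t). \]
This is positive unless $U=0$ and $r=0$, in which case $U'=0$. The quotients $V'=Y_{t-1}/U'$ and $V=Y_t/U$ satisfy $\dv V'=s_i\dv V-r\alpha_i$. If $V'\neq0$, then $V\ne0$ and
\[ a_{t-1}(V')=a_t(V)-r\,a(\gamma_t)>0 . \]

\emph{Case 2: $a(\gamma_t)>0\ge b(\gamma_t)$.} Apply Case 1 to $Y_t^\vee$ with $a$ and $b$ exchanged, and put $Y_{t-1}=(\Sigma_iY_t^\vee)^\vee$.

By Lemma~\ref{pure}, the reversed arrows act as zero on $Y_0$. So $Y_0$ is a $\beta$-positive representation of $Q$. It is rigid by part (1). Hence $\dim\End Y_0=q(w_\ell\alpha_j)=1$, and $Y_0$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}(3)]
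Here $Y_0\cong M_\beta$. Put $g_t=g\circ w_t$, so that $g_t(Y_t)=0$. We show by upward induction that $g_t$ is nonnegative on the submodules of $Y_t$, and obtain the signs along the way. Assume this for $t-1$, and put $i=i_t$. By the definition of a descent, $(\dv Y_{t-1},\alpha_i)>0$.

In Case 1, $S_i$ is a submodule of $Y_{t-1}$ by Lemma~\ref{refl}(3). So $g(\gamma_t)=g_{t-1}(\alpha_i)\ge0$. For $U\subset Y_t$, Lemma~\ref{refl}(2) then gives
\[ g_t(U)=g_{t-1}(U')+r\,g(\gamma_t)\ge0 . \]
In Case 2, the form $-g_{t-1}$ is nonnegative on the submodules of $Y_{t-1}^\vee$. The same argument gives $g(\gamma_t)\le0$ and completes the induction.
\end{proof}

\end{document}
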